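\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\pp}{\mathfrak p}
\newcommand{\ab}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\cb}{\mathbf c}
\newcommand{\fb}{\mathbf f}
\newcommand{\gb}{\mathbf g}
\newcommand{\hb}{\mathbf h}
\newcommand{\xb}{\mathbf x}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title[Ulrich elements and facets]{Ulrich elements and the facets of a normal simplicial affine semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a normal simplicial affine semigroup and $R=K[H]$. An interior element $\bb$ of $H$ is an Ulrich element if $\omega_R/\xb^\bb R$ is an Ulrich module. Herzog, Jafari and Stamate found an algebraic criterion for this property when $H$ is slim and, in dimension two, a combinatorial criterion and an arithmetic criterion for the element $(1,1)$. We give short proofs of all three. Each follows directly from a formula which writes the multiplicity of $\omega_R/\xb^\bb R$ as a sum over the facets of $H$. The proof of the arithmetic criterion applies to every minimal generator of the canonical ideal.
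\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be a field, $d\geq 2$, and $H\subseteq\NN^d$ a normal simplicial affine semigroup which generates the group $\ZZ^d$. Thus $H$ is the set of lattice points in a cone spanned by linearly independent primitive vectors $\ab_1,\dots,\ab_d$, the \emph{extremal rays} of $H$. We write $B_H$ for the Hilbert basis of $H$, $\omega_H$ for the set of interior lattice points of the cone, $R=K[H]$ for the semigroup ring, and $\mm$ for its graded maximal ideal. The monomials with exponents in $\omega_H$ span the canonical module $\omega_R$.

Almost Gorenstein rings were introduced in dimension one by Barucci and Fr\"oberg \cite{BF}, and the notion was widened in \cite{GMP} and \cite{GTT}. Its multigraded form is due to Herzog, Jafari and Stamate \cite{HJS}. They call $\bb\in\omega_H$ an \emph{Ulrich element} if
\[
E=\omega_R/\xb^\bb R
\]
is an Ulrich module, that is, a Cohen--Macaulay module whose multiplicity $e(E)$ equals its minimal number of generators $\mu(E)$. The case $E=0$ is allowed.

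The purpose of this note is to give simpler proofs of the three main criteria of \cite{HJS}. For $\cb\in\ZZ^d$ write $\cb=\sum_i[\cb]_i\ab_i$. The semigroup $H$ is \emph{slim} if $\sum_i[\cb]_i\geq1$ for all $\cb\in B_H\setminus\omega_H$. Let $J=(\xb^{\ab_i}-\xb^{\ab_j}:1\leq i,j\leq d)R$.

\medskip
\noindent{\bf Theorem~\ref{algebraic}} (\cite[Theorem 3.2]{HJS}). If $H$ is slim, then $\bb\in\omega_H$ is an Ulrich element exactly when $\mm\omega_R\subseteq \xb^\bb R+J\omega_R$.

\medskip
\noindent{\bf Theorem~\ref{combinatorial}} (\cite[Theorem 4.3]{HJS}). If $d=2$, then $\bb\in B_H\setminus\{\ab_1,\ab_2\}$ is an Ulrich element exactly when $B_H+B_H\subseteq\{\bb,\ab_1,\ab_2\}+H$.

\medskip
\noindent{\bf Corollary~\ref{oneone}} (\cite[Theorem 6.3]{HJS}). If $d=2$, $\ab_i=(x_i,y_i)$ and $(1,1)\in\omega_H$, then $(1,1)$ is an Ulrich element exactly when $x_i\equiv1\pmod{x_i-y_i}$ for $i=1,2$.

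\medskip

In \cite{HJS} each of these results rests on the one before. The first needs a computation with powers of $\mm$ modulo $\xb^\bb$, carried out in \cite[Theorem 2.4]{HJS}. The last needs, in addition, an analysis of the lattice points of two parallelograms by Pick's theorem, remainders and a recursion \cite[Sections 5 and 6]{HJS}.

The closest later work is by Eto, Matsuoka, Numata and Watanabe \cite{EMNW}, who also treat semigroups that are not normal. They prove the reduction statement again modulo a monomial, compute the multiplicity of $E$ with respect to $J$ from Hilbert series and Ap\'ery sets, and deduce an extension of Nari's symmetry criterion \cite{Nari}. With that criterion they classify, by Hirzebruch--Jung continued fractions, the two-dimensional normal semigroups which have an Ulrich element.

We work on one facet at a time. Let $R_i$ be the semigroup ring of the facet opposite to $\ab_i$, and $\sigma_i(\bb)$ the lattice distance from $\bb$ to that facet. The associativity formula for multiplicities gives (Proposition~\ref{facets})
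\[
e(E)=\sum_{i=1}^d(\sigma_i(\bb)-1)\,e(R_i).
\]
In $R_i$ the binomial ideal $J$ becomes a monomial ideal, and slimness shows at once that it is a reduction of the maximal ideal. This yields the first criterion. When $d=2$ both rings $R_i$ are polynomial rings, so $e(E)=\sigma_1(\bb)+\sigma_2(\bb)-2$, and it only remains to count generators. The ideal $J$ is then not needed, and none of the three criteria is used to prove another. For the third we obtain the following, at no extra cost.

\medskip
\noindent{\bf Theorem~\ref{arithmetic}.} If $d=2$, then a minimal generator $\bb$ of $\omega_H$ is an Ulrich element exactly when $\bb\equiv\ab_i\pmod{\det(\ab_i,\bb)}$ for $i=1,2$.

\medskip

Congruences between vectors are read componentwise. This statement may be seen as a congruence form of the classification in \cite{EMNW}, and what we offer as new is its proof. The tools are classical: the valuations of the facets and the normal form of a plane cone can be found in \cite[Sections 3.3 and 2.2]{Fulton}. In the proof of Theorem~\ref{algebraic} we keep two steps from \cite{HJS}. One is to clear the denominators of the $[\cb]_i$. The other is the final comparison of $E/JE$ with $E/\mm E$, for which see also \cite[Proposition 2.2]{GTT}. No result of \cite{HJS} or \cite{EMNW} is used in the proofs.

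\section{Background on semigroup rings and multiplicities}

We keep the notation of the introduction. Let $\sigma_i\colon\ZZ^d\to\ZZ$ be the surjective linear form which is a positive multiple of $\cb\mapsto[\cb]_i$. Then
\[
H=\{\cb:\sigma_i(\cb)\geq0\text{ for all }i\},\qquad
\omega_H=\{\cb:\sigma_i(\cb)>0\text{ for all }i\}.
\]
The monomials $\xb^\cb\in R$ with $\sigma_i(\cb)>0$ span a prime ideal $\pp_i$, and $R_i=R/\pp_i=K[H\cap\ker\sigma_i]$ has dimension $d-1$. By theorems of Hochster, Danilov and Stanley \cite[Theorem 6.3.5]{BH}, the ring $R$ is Cohen--Macaulay with canonical module $\omega_R=\pp_1\cap\dots\cap\pp_d$.

The set $B_H$ consists of the nonzero elements of $H$ which are not the sum of two nonzero elements of $H$. The set $G(\omega_H)$ of \emph{minimal generators} of $\omega_H$ consists of the elements of $\omega_H$ which are not in $\omega_H+(H\setminus\{0\})$.

Let $\bb\in\omega_H$. Then $E=\omega_R/\xb^\bb R$ is a module over the $(d-1)$-dimensional ring $R/\xb^\bb R$. By the depth lemma, applied to $0\to R\to\omega_R\to E\to0$, it is zero or Cohen--Macaulay of dimension $d-1$. Hence $\bb$ is an Ulrich element if and only if $e(E)=\mu(E)$, and clearly
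\begin{equation}\label{mu}
\mu(E)=|G(\omega_H)\setminus\{\bb\}|.
\end{equation}

We need three textbook facts. Let $(A,\nn)$ be a Noetherian local ring of dimension $r$, $I$ an $\nn$-primary ideal and $M$ a finitely generated $A$-module. With $\lambda$ denoting length, set $e(I,M)=\lim_{k\to\infty}r!\,\lambda(M/I^kM)/k^r$ and $e(M)=e(\nn,M)$.
\begin{enumerate}
\item[(M1)] $e(I,M)=\sum_\pp\lambda(M_\pp)\,e(I,A/\pp)$, where $\pp$ runs over the primes with $\dim A/\pp=r$ (\cite[Theorem 14.7]{Mat}).
\item[(M2)] If $\nn^{k+1}=I\nn^k$ for some $k$, then $e(I,M)=e(M)$ (\cite[Lemma 4.6.5]{BH}).
\item[(M3)] If $I$ is generated by $r$ elements and $M$ is zero or Cohen--Macaulay of dimension $r$, then $e(I,M)=\lambda(M/IM)$ (see \cite[Theorem 4.7.6]{BH}).
\end{enumerate}
The multiplicities of $E$ and of the $R_i$ are always taken after localizing at $\mm$, with $r=d-1$.

\section{The facet formula and slim semigroups}

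Throughout this section $\bb$ is any element of $\omega_H$.

\begin{Proposition}\label{facets}
Let $I\subseteq\mm$ be an ideal such that $IR_i$ contains a power of $\mm R_i$ for each $i$. Then $I+\xb^\bb R$ is $\mm$-primary, and
\[
e(I,E)=\sum_{i=1}^d(\sigma_i(\bb)-1)\,e(I,R_i).
\]
\end{Proposition}

\begin{proof}
If $\cb\in\omega_H$, then $k\cb-\bb\in H$ for large $k$. So $\xb^\bb R$ has radical $\omega_R$, and its minimal primes are $\pp_1,\dots,\pp_d$. This gives the first assertion. By (M1) for $A=(R/\xb^\bb R)_\mm$, it remains to see that $\lambda(E_{\pp_i})=\sigma_i(\bb)-1$.

Put $\fb=\sum_{j\neq i}\ab_j$, so that $\xb^\fb\notin\pp_i$. If $\hb\in\ZZ^d$ and $\sigma_i(\hb)\geq0$, then $\hb+k\fb\in H$ for large $k$, whence $\xb^\hb\in R_{\pp_i}$. In particular $\xb^\hb$ is a unit of $R_{\pp_i}$ when $\sigma_i(\hb)=0$. Choose $t=\xb^\cb$ with $\sigma_i(\cb)=1$. Every monomial $\xb^\hb$ is then a unit times $t^{\sigma_i(\hb)}$. Therefore $\omega_RR_{\pp_i}=\pp_iR_{\pp_i}=(t)$, and $E_{\pp_i}=(t)/(t^{\sigma_i(\bb)})$ has length $\sigma_i(\bb)-1$.
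\end{proof}

\begin{Theorem}\label{algebraic}
Suppose that $H$ is slim. Then $\bb$ is an Ulrich element if and only if $\mm\omega_R\subseteq\xb^\bb R+J\omega_R$.
\end{Theorem}

\begin{proof}
Fix $i$. Since $\xb^{\ab_i}$ vanishes in $R_i$, we have $JR_i=(\xb^{\ab_j}:j\neq i)$. The ideal $\mm R_i$ is generated by the monomials $\xb^\cb$ with $\cb\in B_H$ and $[\cb]_i=0$, say $s$ in number. Let $q>0$ be a common denominator of all their coordinates $[\cb]_j$. Slimness gives
\[
(\xb^\cb)^q=\prod_{j\neq i}(\xb^{\ab_j})^{q[\cb]_j}\in J^qR_i.
\]
In a product of $sq$ generators, one of them occurs at least $q$ times. Hence $\mm^{sq}R_i=J\mm^{sq-1}R_i$, and $e(J,R_i)=e(R_i)$ by (M2).

Proposition~\ref{facets}, applied to $J$ and to $\mm$, now shows that $E/JE$ is supported at most at $\mm$ and that $e(J,E)=e(E)$. As $J$ is generated by $d-1$ elements, (M3) yields
\[
e(E)-\mu(E)=\lambda(E/JE)-\lambda(E/\mm E)=\lambda(\mm E/JE).
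\]
This number is zero precisely when $\mm\omega_R\subseteq\xb^\bb R+J\omega_R$.
\end{proof}

The facet formula also shows that slimness cannot be omitted. The following example is not used later.

\begin{Example}
Let $\ab_1=(1,0,0)$, $\ab_2=(3,4,0)$, $\ab_3=(1,0,2)$ and $\bb=(2,1,2)$. The map $(\sigma_1,\sigma_2,\sigma_3)$ sends $(u,v,w)$ to $(4u-3v-2w,v,w)$. It identifies $R$ with the span of the monomials $X^iY^jZ^k$ for which $4$ divides $i+3j+2k$, and
\[
\xb^\bb=XYZ^2,\qquad \omega_R=(XYZ^2,\,X^3YZ,\,XY^3Z).
\]
Thus $\mu(E)=2$, and only the third facet contributes to the formula. Here
\[
R_3=K[X^4,XY,Y^4]\cong K[U,V,W]/(UW-V^4),\qquad JR_3=(U,W).
\]
So $e(E)=2$ and $\bb$ is an Ulrich element, but $\lambda(E/JE)=e(J,E)=4$ and $\mm E\neq JE$. The authors of \cite[Section 4]{EMNW} remark that they have no example in which $E$ is Ulrich and $e(J,E)>e(E)$; this is one.
\end{Example}

\section{Ulrich elements in dimension $2$}

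From now on $d=2$. It is convenient to index each facet by the ray which spans it, so we set $\delta_1=\sigma_2$ and $\delta_2=\sigma_1$. Then $\delta_i$ is a linear form with kernel $\ZZ\ab_i$, and $\delta_i(\cb)=|\det(\ab_i,\cb)|$ for $\cb\in H$. The facet rings are polynomial rings in one variable, so Proposition~\ref{facets} says that
\begin{equation}\label{plane}
e(E)=(p_1-1)+(p_2-1),\qquad\text{where } p_i=\delta_i(\bb).
\end{equation}

\begin{Theorem}\label{combinatorial}
Let $\bb\in B_H\setminus\{\ab_1,\ab_2\}$ and $U=\{\bb,\ab_1,\ab_2\}+H$. Then $\bb$ is an Ulrich element if and only if $B_H+B_H\subseteq U$.
\end{Theorem}

\begin{proof}
Let $n=\delta_1(\ab_2)=\delta_2(\ab_1)$. An element $\cb\in H$ lies outside $\{\ab_1,\ab_2\}+H$ if and only if $\delta_1(\cb),\delta_2(\cb)<n$. In particular $0<p_i<n$. Let $S=H\setminus(U\cup\{0\})$.

We first show that $e(E)=|S|$. Each $\cb\in S$ satisfies $\delta_i(\cb)<p_i$ for some $i$, because $\cb\notin\bb+H$, and for only one $i$, because $\bb\in B_H$. Also $\delta_i(\cb)>0$, as $\cb\notin\NN\ab_i$. For $0<k<p_1$, the lattice points with $\delta_1=k$ form a coset of $\ZZ\ab_1$. Exactly one of them has $0\leq\delta_2<n$, so exactly one lies in $S$. The same holds with the indices exchanged, and \eqref{plane} gives $e(E)=|S|$.

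Next, $G(\omega_H)=B_H\setminus\{\ab_1,\ab_2\}$. The inclusion $\supseteq$ is clear. If $\gb\in G(\omega_H)$ were a sum of two nonzero elements of $H$, neither would be in $\omega_H$, so there would be one on each ray. Then $\delta_i(\gb)\geq n>p_i$ for both $i$, and $\gb\in\bb+(H\setminus\{0\})$, which is impossible.

Now \eqref{mu} gives $\mu(E)=|S\cap B_H|$. Thus $\bb$ is an Ulrich element if and only if $S\subseteq B_H$, that is, every sum of two nonzero elements of $H$ lies in $U$. Since $U+H\subseteq U$, it is enough to test sums of two elements of $B_H$.
\end{proof}

\section{An arithmetic criterion, and the element $(1,1)$}

Let $\bb\in G(\omega_H)$. Following \cite{HJS}, we write $H_i^*$ for the set of lattice points in the open parallelogram spanned by $\ab_i$ and $\bb$. For $\bb=(1,1)$, condition (c) below is the one called AG$i$ there. We do not need it to detect Ulrich elements, but we include it so as to recover all parts of \cite[Theorem 6.3]{HJS}.

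\begin{Lemma}\label{side}
Let $\bb\in G(\omega_H)$, $i\in\{1,2\}$ and $p=\delta_i(\bb)$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\delta_i$ takes each of the values $1,\dots,p-1$ on $G(\omega_H)$;
\item[(b)] $\bb\equiv\ab_i\pmod p$;
\item[(c)] $(H_i^*+H_i^*)\cap H_i^*=\emptyset$.
\end{enumerate}
\end{Lemma}

\begin{proof}
All three conditions hold if $p=1$, so let $p\geq2$, and say $i=1$. The conditions are invariant under $\operatorname{GL}_2(\ZZ)$. Moving $\ab_1$ to $(1,0)$, and then applying a reflection and a shear if necessary, we may assume that
\[
\ab_1=(1,0),\qquad \ab_2=(m,n)\ \text{ with } 0\leq m<n,\qquad \bb=(s,p).
\]
Now $\delta_1$ is the second coordinate and $(1,1)\in\omega_H$. All points of $\omega_H$ have positive coordinates, so $(1,1)\in G(\omega_H)$. Since $\bb$ is a different minimal generator, $(s-1,p-1)\notin H$. This forces $s<p$ and $H\neq\NN^2$, that is, $m\geq1$. As $1\leq s<p$, condition (b) just says that $s=1$.

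(b) $\Rightarrow$ (a): If $s=1$, the points $(1,t)$ with $0<t<p$ lie between $\ab_1$ and $\bb$, hence in $\omega_H$. They are minimal generators, because $m\geq1$ implies that every nonzero element of $H$ has positive first coordinate.

(a) $\Rightarrow$ (b): There are points $(s_t,t)\in G(\omega_H)$ for $t=1,\dots,p$, with $s_1=1$ and $s_p=s$. The difference $(s_{t+1}-s_t,1)$ of two consecutive ones is not in $H$. Since $H$ contains $(k,1)$ for all $k\geq1$, we get $s_{t+1}\leq s_t$. Hence $s=1$.

(b) $\Leftrightarrow$ (c): A minimal generator of $\omega_H$ is a primitive vector, so $\gcd(s,p)=1$ and $H_1^*$ consists of the points $\hb_t=(\lceil ts/p\rceil,t)$ with $0<t<p$. They go from $\hb_1=(1,1)$ to $\hb_{p-1}=(s,p-1)$ by steps $(0,1)$ or $(1,1)$. If $s=1$, all of them have first coordinate $1$, and (c) holds. If $s>1$, some step is $(1,1)$, so $\hb_{t+1}=\hb_t+\hb_1$ for some $t$, and (c) fails.
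\end{proof}

\begin{Theorem}\label{arithmetic}
An element $\bb\in G(\omega_H)$ is an Ulrich element if and only if $\bb\equiv\ab_i\pmod{\det(\ab_i,\bb)}$ for $i=1,2$.
\end{Theorem}

\begin{proof}
If $\gb\neq\gb'$ are in $G(\omega_H)$, then $\pm(\gb-\gb')\notin H$. So one of $\delta_1,\delta_2$ is positive at $\gb-\gb'$ and the other is negative. It follows that $G(\omega_H)\setminus\{\bb\}$ is the disjoint union of the sets
\[
G_i=\{\gb\in G(\omega_H):\delta_i(\gb)<p_i\},\qquad i=1,2,
\]
and that $\delta_i\colon G_i\to\{1,\dots,p_i-1\}$ is injective. By \eqref{mu} and \eqref{plane}, we have $\mu(E)=e(E)$ if and only if both maps are onto. Now apply Lemma~\ref{side}.
\end{proof}

\begin{Corollary}\label{oneone}
Let $\ab_i=(x_i,y_i)$ and suppose that $(1,1)\in\omega_H$. For each $i\in\{1,2\}$, the semigroup $H$ is AG$i$ if and only if
\[
x_i\equiv1\pmod{x_i-y_i},
\]
or equivalently $y_i\equiv1\pmod{y_i-x_i}$. The element $(1,1)$ is an Ulrich element if and only if this congruence holds for both $i=1$ and $i=2$.
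\end{Corollary}

\begin{proof}
The points of $\omega_H$ have positive coordinates, so $\bb=(1,1)$ lies in $G(\omega_H)$. We have $\det(\ab_i,\bb)=x_i-y_i$, and the two coordinates of $\ab_i$ are congruent modulo this number. The assertions are thus special cases of Lemma~\ref{side} and Theorem~\ref{arithmetic}.
\end{proof}

\begin{Example}
In \cite[Example 4.6]{HJS} one has $\ab_1=(11,13)$, $\ab_2=(3,4)$ and $G(\omega_H)=\{(4,5),(5,6)\}$. For $\bb=(5,6)$ we find $p_1=1$, $p_2=2$ and $\bb-\ab_2=(2,2)$, so $\bb$ is an Ulrich element. For $\bb=(4,5)$ we find $p_1=3$ and $\ab_1-\bb=(7,8)$, so $\bb$ is not.
\end{Example}

\begin{thebibliography}{9}

\bibitem{BF} V.~Barucci, R.~Fr\"oberg, \emph{One-dimensional almost Gorenstein rings}, J. Algebra \textbf{188} (1997), 418--442.

\bibitem{BH} W.~Bruns, J.~Herzog, \emph{Cohen--Macaulay Rings}, revised edition, Cambridge Stud. Adv. Math. \textbf{39}, Cambridge University Press, 1998.

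\bibitem{EMNW} K.~Eto, N.~Matsuoka, T.~Numata, K.-i.~Watanabe, \emph{Almost Gorenstein simplicial semigroup rings}, arXiv:2406.05781 (2024).

\bibitem{Fulton} W.~Fulton, \emph{Introduction to Toric Varieties}, Ann. of Math. Stud. \textbf{131}, Princeton University Press, 1993.

\bibitem{GMP} S.~Goto, N.~Matsuoka, T.~T.~Phuong, \emph{Almost Gorenstein rings}, J. Algebra \textbf{379} (2013), 355--381.

\bibitem{GTT} S.~Goto, R.~Takahashi, N.~Taniguchi, \emph{Almost Gorenstein rings -- towards a theory of higher dimension}, J. Pure Appl. Algebra \textbf{219} (2015), 2666--2712.

\bibitem{HJS} J.~Herzog, R.~Jafari, D.~I.~Stamate, \emph{Ulrich elements in normal simplicial affine semigroups}, Pacific J. Math. \textbf{309} (2020), 353--380; arXiv:1909.06846.

\bibitem{Mat} H.~Matsumura, \emph{Commutative Ring Theory}, Cambridge Stud. Adv. Math. \textbf{8}, Cambridge University Press, 1986.

\bibitem{Nari} H.~Nari, \emph{Symmetries on almost symmetric numerical semigroups}, Semigroup Forum \textbf{86} (2013), 140--154.

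\end{thebibliography}

\end{document}
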